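\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\aut}{\operatorname{aut}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ent}{\mathbb H}

\title{Every Graph is Close to a Reconstructible Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is {\em reconstructible} if it is determined by its vertex-deleted subgraphs, or {\em cards}. Kelly and Ulam conjectured that every graph with at least three vertices is reconstructible. We prove this up to $O(\log^2n)$ edges: in every $n$-vertex graph one can add or delete $O(\log^2 n)$ edges so that the result is determined by three of its cards. We also prove a smoothed form of the conjecture. For every graph and every $\epsilon>0$, flipping each pair of vertices with probability $\epsilon/n$ yields whp a reconstructible graph, even if each card misses $n^{1-\epsilon}$ vertices. Three cards suffice when the flipping probability is $C/n$, and any three suffice when it is $(1+\epsilon)\log n/n$. It follows that $G(n,p)$ has reconstruction number three whp for every $p$, which answers a question of Linial and Mosheiff.
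\end{abstract}

\section{Introduction}

Graphs with little symmetry tend to be easy to reconstruct. The {\em cards} of a graph $G$ are its unlabeled subgraphs $G-v$, and $G$ is {\em reconstructible} if the multiset of its cards determines it up to isomorphism. The {\em reconstruction conjecture} \cite{Kel57,Ula60} states that all graphs on three or more vertices are reconstructible. The least number of cards that determine $G$ is its {\em reconstruction number} \cite{HP85}. This number is at least three, since $G-u$ and $G-v$ do not tell whether $uv$ is an edge. M\"uller \cite{Mul76} showed that almost every graph is reconstructible, and Bollob\'as \cite{Bol90} showed that three cards suffice whp for $G(n,p)$ when $\frac{(5/2+\epsilon)\log n}{n}\le p\le\frac12$. Linial and Mosheiff \cite{LM17} used the rigidity of sparse random graphs to prove that $G(n,p)$ is reconstructible whp for every $p$.

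These theorems describe typical graphs. They leave open the possibility that counterexamples fill large regions of the space of all graphs. How far can a graph be from the nearest reconstructible one? Disconnected graphs and their complements are reconstructible, so $n/2$ edge changes always suffice, and we know of no better bound in the literature. Our main result brings this down to $O(\log^2 n)$.

\begin{restatable}{theorem}{mainTheorem}\label{thm:main}
For large $n$, every $n$-vertex graph $G$ has a set $K$ of $\lceil 30\log_2 n\rceil$ vertices with the following property. If $G[K]$ is replaced by a uniformly random graph on $K$, then with probability $1-O(1/n)$ the resulting graph has reconstruction number three. In particular, every graph can be made reconstructible by adding or deleting $O(\log^2n)$ edges.
\end{restatable}

{\bf General strategy of the proof:} Two cards $G-v_1$ and $G-v_2$ can be glued along $G-v_1-v_2$ if we can locate this common part in both, and if its automorphisms preserve the neighborhood of $v_1$. In \cite{Bol90,LM17} these conditions come from the rigidity of the whole graph or of its $2$-core. A few changes cannot make an arbitrary graph rigid, but only the action on one neighborhood matters. An entropy argument shows that {\em every} graph has a vertex $v$ whose neighborhood has at most $n^2$ images under $\aut(G-v)$. Hence fixing $2\log_2n$ suitable vertices stabilizes this neighborhood. We force these vertices to be fixed by planting a small random graph on them.

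\medskip

The set $K$ in Theorem~\ref{thm:main} has to be chosen with care. We next ask what happens when the changes are made blindly. Write $G\sd G(n,p)$ for the graph obtained from $G$ by flipping every pair of vertices independently with probability $p$. When $G$ has no edges this is $G(n,p)$.

\begin{restatable}{theorem}{threeTheorem}\label{thm:three}
For every $\epsilon>0$ there is a $C$ such that the following holds for every $n$-vertex graph $G$ and $\Gamma=G\sd G(n,p)$.
\begin{enumerate}
\item[(a)] If $\frac Cn\le p\le\frac12$, then whp $\Gamma$ has a set of at least $(1-\epsilon)n$ vertices, any three of whose cards determine $\Gamma$.
\item[(b)] If $\frac{(1+\epsilon)\log n}{n}\le p\le\frac12$, then whp any three cards determine $\Gamma$.
\end{enumerate}
\end{restatable}

Part (b) replaces Bollob\'as' constant $5/2$ by $1$, which is optimal. Linial and Mosheiff asked whether the reconstruction number of $G(n,p)$ remains three below Bollob\'as' range. Part (a) leads to a complete answer.

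\begin{corollary}\label{cor:gnp}
For every $0\le p\le1$, whp $G(n,p)$ has reconstruction number three.
\end{corollary}

For $p=\epsilon/n$ the flips form a forest of small trees, apart from a few cycles, and most vertices are not touched at all. Reconstruction is still possible, and from much smaller cards. The {\em $k$-deck} of a graph is the multiset of its unlabeled induced subgraphs on $k$ vertices. A graph is {\em $\ell$-reconstructible} if it is determined by its $(n-\ell)$-deck. This property gets stronger as $\ell$ grows. Kelly \cite{Kel57} conjectured that for each $\ell$ it holds for all large graphs; see \cite{KW20} for a survey.

\begin{restatable}{theorem}{smoothTheorem}\label{thm:smooth}
Let $0<\epsilon\le\frac12$ be fixed and let $\frac\epsilon n\le p\le\frac12$. For every $n$-vertex graph $G$, whp $G\sd G(n,p)$ is $\lceil n^{1-\epsilon}\rceil$-reconstructible, and in particular reconstructible.
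\end{restatable}

The convergence is uniform in $G$, so we may let $\epsilon$ tend to $0$ slowly. Thus $o(n)$ random flips make any graph reconstructible.

The closest earlier work on this model concerns canonical labeling. Following Gaudio, R\'acz and Sridhar \cite{GRS22}, Anastos, Kwan and Moore \cite{AKM24} showed that $G\sd G(n,p)$ can whp be canonically labeled in polynomial time for every $G$ and $\frac{100}n\le p\le\frac12$. Their proof distinguishes the vertices in the $3$-core of the perturbation. Lemma~\ref{lem:core} below is a statement of the same kind that tolerates deleted vertices, and the graph $D$ of Section~\ref{sec:smooth} is a variant of their {\em disparity graph}. The other question raised in \cite{LM17}, on the automorphisms of $G(n,c/n)$, was settled in \cite{AKM24,VZ25}. On the negative side, Ivanov \cite{Iva26} recently showed that non-isomorphic graphs can share an arbitrarily large fraction of their cards.

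\section{Technical Preliminaries}

\paragraph{Graph theory:} Graphs have the vertex set $V=[n]$ unless stated otherwise, and are identified with their edge sets. We write $G(u,w)\in\{0,1\}$ for adjacency, with $G(u,u)=0$, and $T(w)$ for the indicator of $w\in T$. The {\em row} of $u$ is the vector $G(u,\cdot)$, and its restriction to a set $A$ is the {\em trace} of $u$ on $A$. A vertex $w\notin\{u,u'\}$ {\em separates} $u$ and $u'$ if $G(u,w)\ne G(u',w)$. The number of such separators is $\rho_G(u,u')$. The maximum degree is $\Delta(G)$.

An {\em embedding} is an injective map that preserves both adjacency and non-adjacency, and $\emb(J,G)$ is the number of embeddings of $J$ into $G$. By Kelly's lemma \cite{Kel57}, the $k$-deck of $G$ determines $\emb(J,G)$ whenever $J$ has at most $k$ vertices.

\paragraph{Asymptotics:} An event holds {\em whp} if its probability is $1-o(1)$. A statement about every graph $G$ refers to every sequence of graphs, and is therefore uniform in $G$. Logarithms are natural unless a base is shown.

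\paragraph{Probability:} The symmetric difference of independent copies of $G(n,p_0)$ and $G(n,p_1)$ is $G(n,p)$, where $1-2p=(1-2p_0)(1-2p_1)$. So if $p_0\le p\le\frac12$, then $G\sd G(n,p)$ is distributed as $\tilde G\sd G(n,p_0)$ for an independent random graph $\tilde G$. In Theorems~\ref{thm:three} and~\ref{thm:smooth} we may therefore replace $p$ by any smaller value.

We write $\ent$ for entropy. Shearer's inequality \cite{CGFS86} says that if every coordinate of a random vector $\xi$ lies in $d$ of the sets $A_i$, then $d\,\ent(\xi)\le\sum_i\ent(\xi_{A_i})$.

\medskip

Our first lemma is a form of the gluing argument of \cite{Bol90}.

\begin{lemma}\label{lem:glue}
Let $v_1,v_2,v_3$ be distinct vertices of a graph $\Gamma$. Suppose that
\begin{enumerate}
\item[(i)] for every set $S$ of two vertices, every embedding of $\Gamma-S$ into $\Gamma$ fixes each $v_i\notin S$;
\item[(ii)] every automorphism of $\Gamma-v_1-v_2$ preserves the set $N(v_1)\setminus\{v_2\}$.
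\end{enumerate}
Then the three cards $\Gamma-v_i$ determine $\Gamma$.
\end{lemma}

\begin{proof}
Let $H$ be a graph with distinct vertices $x_1,x_2,x_3$ and isomorphisms $f_i:H-x_i\to\Gamma-v_i$. For $i\neq j$, the map $f_jf_i^{-1}$ embeds $\Gamma-v_i-f_i(x_j)$ into $\Gamma$, and its image misses $v_j$. By (i), $f_i(x_j)=v_j$. In particular, $f_2f_1^{-1}$ is an automorphism of $\Gamma-v_1-v_2$. By (ii), every $y\notin\{x_1,x_2\}$ satisfies
\[
H(x_1,y)=\Gamma(v_1,f_2(y))=\Gamma(v_1,f_1(y)).
\]
Also $H(x_1,x_2)=\Gamma(v_1,v_2)$, as $f_3$ shows. Thus $x_1\mapsto v_1$ extends $f_1$ to an isomorphism from $H$ to $\Gamma$.
\end{proof}

The next two lemmas turn an unexpected embedding into a short description of some random edges.

\begin{lemma}\label{lem:decode}
Let $Y\subseteq V$ and let $\phi:Y\to V$ be injective.
\begin{enumerate}
\item[(a)] Among any $s$ pairs $e\subseteq Y$ with $\phi(e)\ne e$ there are at least $s/3$ that form a set $M$ with $\phi(M)\cap M=\emptyset$.
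\item[(b)] Given a graph $\Gamma^-$, there are at most $4^m$ sets $M$ of $m$ pairs inside $Y$ such that $\phi(M)\cap M=\emptyset$ and $\phi$ embeds $(\Gamma^-\sd M)[Y]$ into $\Gamma^-\sd M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), join $e$ to $\phi(e)$. The resulting graph on the $s$ pairs has maximum degree at most $2$, so it is $3$-colorable. For (b), consider the set of pairs $e\subseteq Y$ with $\Gamma^-(e)\ne\Gamma^-(\phi(e))$. This set does not depend on $M$, and for every $M$ as in the statement it equals $M\cup\phi^{-1}(M)$. So it contains $M$ and has at most $2m$ elements.
\end{proof}

\begin{lemma}\label{lem:hide}
Let $R$ contain each element of a finite set independently with probability $q\le\frac12$. For every subset $R^-$ let $\mathcal M(R^-)$ be a family of at most $N$ sets of size $m$. The probability that some $M\subseteq R$ belongs to $\mathcal M(R\setminus M)$ is at most $N(2q)^m$.
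\end{lemma}

\begin{proof}
If $M$ is disjoint from $R^-$, then $\Pr(R=R^-\cup M)\le(2q)^m\Pr(R=R^-)$. Sum over $M$ and $R^-$.
\end{proof}

\section{The Main Theorem}

For a vertex $v$ of $G$, let $\mathcal N_v=\{\pi(N(v))\mid\pi\in\aut(G-v)\}$. This family can be exponentially large, for instance when $G$ is a star with $n/2$ leaves and center $v$, together with isolated vertices. It cannot be large for all $v$. The proof uses only that $G$ has at most $n!$ labeled copies, the fact that also underlies M\"uller's bound for edge reconstruction \cite{Mul77}.

\begin{lemma}\label{lem:entropy}
Every $n$-vertex graph satisfies $\prod_v|\mathcal N_v|\le(n!)^2$. In particular, $|\mathcal N_v|\le n^2$ for some vertex $v$.
\end{lemma}

\begin{proof}
Let $\xi$ be obtained from $G$ by a uniformly random relabeling. Then $\xi$ is uniform over the labeled copies of $G$. Every pair of vertices appears in $n-2$ of the labeled graphs $\xi-i$. By Shearer's inequality,
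\[
\sum_{i=1}^n\ent(\xi\mid\xi-i)=n\,\ent(\xi)-\sum_{i=1}^n\ent(\xi-i)\le2\,\ent(\xi)\le2\log n!.
\]
Given $\xi-i$, the graph $\xi$ is uniform over the copies of $G$ that extend $\xi-i$. If $v$ is the vertex that received the label $i$, there are at least $|\mathcal N_v|$ such copies. Since $v$ is uniformly distributed, $\ent(\xi\mid\xi-i)\ge\frac1n\sum_v\log|\mathcal N_v|$. Summing over $i$ proves the lemma.
\end{proof}

A halving argument converts a small orbit into a small set of vertices.

\begin{lemma}\label{lem:halving}
Let $\Lambda$ be a permutation group on a finite set, and let $N$ be a subset with $s$ images under $\Lambda$. Then there are at most $\log_2s$ points whose pointwise stabilizer in $\Lambda$ preserves $N$.
\end{lemma}

\begin{proof}
We use induction on $s$. If $s>1$, some orbit $O$ of $\Lambda$ meets both $N$ and its complement. Choose $u$ in the smaller of the sets $O\cap N$ and $O\setminus N$. For a uniformly random $\pi\in\Lambda$, the point $\pi^{-1}(u)$ is uniform in $O$, and the set $\pi(N)$ is uniform among the $s$ images. Hence at most $s/2$ of the images agree with $N$ at $u$. Every image of $N$ under the stabilizer of $u$ is one of these, so we may apply induction to that stabilizer.
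\end{proof}

It remains to make a prescribed set of vertices recognizable. For the use of uniquely occurring subgraphs in reconstruction, see also \cite{Far17}.

\begin{lemma}\label{lem:plant}
Let $K$ be any set of $k=\lceil30\log_2n\rceil$ vertices of $G$, and let $\Gamma$ be obtained by replacing $G[K]$ with a uniformly random graph. With probability $1-O(1/n)$, for every set $S$ of two vertices, every embedding of $\Gamma-S$ into $\Gamma$ fixes $K\setminus S$ pointwise.
\end{lemma}

\begin{proof}
There are at most $n^{2+2t}$ choices of $S$ and of an injection $\phi:K\setminus S\to V$ that moves exactly $t\ge1$ vertices. Fix such a choice. A moved vertex $y$ lies in at least $k-3$ pairs inside $K\setminus S$, and only the pair $\{y,\phi(y)\}$ can be mapped to itself. So at least $t(k-4)/2$ pairs are moved. By Lemma~\ref{lem:decode}(a), at least $t(k-4)/6$ of them form a set $M$ with $\phi(M)\cap M=\emptyset$.

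Expose all pairs outside $M$. This determines $\Gamma(\phi(e))$ for every $e\in M$, so $\phi$ preserves adjacency with probability at most $2^{-|M|}$. The total failure probability is at most
\[
\sum_{t\ge1}n^{2+2t}\,2^{-t(k-4)/6}\le\sum_{t\ge1}(2/n)^t=O(1/n).\qedhere
\]
\end{proof}

\mainTheorem*

\begin{proof}
Let $v_2$ be any vertex, and apply Lemmas~\ref{lem:entropy} and~\ref{lem:halving} to $G-v_2$. We obtain a vertex $v_1$ and a set $K_0\subseteq V\setminus\{v_1,v_2\}$ of size at most $2\log_2n$, such that every automorphism of $G-v_1-v_2$ that fixes $K_0$ pointwise preserves $N_G(v_1)\setminus\{v_2\}$. Extend $K_0\cup\{v_1,v_2\}$ to a set $K$ of the required size, and let $v_3$ be a third vertex of $K$.

Suppose that $\Gamma$ satisfies the conclusion of Lemma~\ref{lem:plant}. Then condition (i) of Lemma~\ref{lem:glue} holds. Let $\pi$ be an automorphism of $\Gamma-v_1-v_2$. It fixes $K\setminus\{v_1,v_2\}$ pointwise. Since $\Gamma$ and $G$ differ only inside $K$, the map $\pi$ is also an automorphism of $G-v_1-v_2$. Therefore it preserves $N_G(v_1)\setminus\{v_2\}$. This set differs from $N_\Gamma(v_1)\setminus\{v_2\}$ only in vertices that $\pi$ fixes, so condition (ii) holds as well.
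\end{proof}

\section{Connections with the Reconstruction Number of Random Graphs}

Here the planted graph is replaced by a core of the perturbation. Let $\Gamma=G\sd R$. We consider two settings, one for each part of Theorem~\ref{thm:three}.
\begin{enumerate}
\item[(a)] Let $\vec R$ be a random digraph with arc probability $q=\frac C{2n}$, and let $R$ consist of the pairs that carry exactly one arc. Then $R$ is $G(n,2q(1-q))$. Let $K$ be the largest set in which every vertex has at least $40$ out-neighbors. An edge of $R$ is {\em owned} by the tail of its arc.
\item[(b)] Let $R$ be $G(n,q)$ with $q=\frac{(1+\epsilon)\log n}n$, and let $K=V$. An edge of $R$ is {\em owned} by both of its ends.
\end{enumerate}
In (a), whp no vertex lies in two directed $2$-cycles. In (b), whp the minimum degree of $R$ is at least $39$. So in both settings whp every vertex of $K$ owns at least $39$ edges of $R[K]$.

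\begin{lemma}\label{lem:core}
Whp, for every set $S$ of two vertices, every embedding of $\Gamma-S$ into $\Gamma$ fixes $K\setminus S$ pointwise.
\end{lemma}

\begin{proof}
Let $T$ be the set of vertices of $K\setminus S$ that an embedding $\phi$ moves, and suppose that $t=|T|\ge1$. Every vertex of $T$ owns at least $36$ edges inside $K\setminus S$ that $\phi$ moves. There are thus at least $18t$ such edges, and Lemma~\ref{lem:decode}(a) gives a set $M$ of $m=6t$ of them with $\phi(M)\cap M=\emptyset$.

Delete $M$ from $R$, or in setting (a) delete the corresponding arcs from $\vec R$. Given what remains, we count the possibilities for what was deleted. There are at most $n^{2+2t}$ choices for $S$, $T$ and $\phi|_T$.

These choices determine $K$. This needs proof only in (a). Let $K'$ be the largest set containing $T$ in which every vertex outside $T$ has at least $40$ out-neighbors. The deleted arcs have their tails in $T$, so $K'$ is known. Clearly $K\subseteq K'$. Hence the vertices of $T$ also have $40$ out-neighbors in $K'$ in the digraph $\vec R$, and so $K'=K$.

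Now $\phi$ is known on $K\setminus S$. By Lemma~\ref{lem:decode}(b) there are at most $4^m$ choices for $M$, and there are $2^m$ ways to orient it. By Lemma~\ref{lem:hide}, the failure probability is at most $o(1)+\sum_{t\ge1}n^{2+2t}(16q)^{6t}=o(1)$.
\end{proof}

\threeTheorem*

\begin{proof}
In setting (b), Lemma~\ref{lem:core} shows that any three vertices satisfy the hypotheses of Lemma~\ref{lem:glue}.

In setting (a) we may assume $\epsilon<1$. The set $K$ is obtained by repeatedly removing a vertex with fewer than $40$ remaining out-neighbors. If at least $s=\lceil\epsilon n/2\rceil$ vertices are removed, then the first $s$ of them form a set whose members each have fewer than $40$ out-neighbors outside it. This has probability at most $2^n\Pr(\mathrm{Bin}(n-s,q)<40)^s$, which is $o(1)$ for large $C$. So whp $|V\setminus K|\le\epsilon n/2$.

As in Bondy's theorem on induced subsets \cite{Bon72}, there is a set $K_0\subseteq K$ with $|K_0|\le|V\setminus K|$ such that vertices outside $K$ with the same trace on $K_0$ have the same trace on $K$. Indeed, add vertices to $K_0$ for as long as this increases the number of traces.

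Let $v_1,v_2,v_3\in K\setminus K_0$. Lemma~\ref{lem:core} gives condition (i) of Lemma~\ref{lem:glue}. It also shows that an automorphism of $\Gamma-v_1-v_2$ fixes $K\setminus\{v_1,v_2\}$ pointwise. Such an automorphism maps each vertex outside $K$ to one with the same trace on $K_0$, and hence with the same adjacency to $v_1$. This is condition (ii).
\end{proof}

The constant in (b) cannot be lowered. For $p=\frac{(1-\epsilon)\log n}n$, whp $G(n,p)$ has two isolated vertices $v,v'$ and a leaf $y$. Let $z$ be the neighbor of $y$, and add the edge $vz$. The cards of the new graph at $v,y,z$ are the cards of the old graph at $v,v',z$.

\begin{proof}[Proof of Corollary~\ref{cor:gnp}]
By complementation we may assume $p\le\frac12$, and by Theorem~\ref{thm:three}(a) we may assume $p\le C/n$. Then whp the graph has an isolated vertex. If it also has an edge, we apply the theorem of Myrvold and Molina \cite{Myr89,Mol95}: a disconnected graph whose components are not all isomorphic has reconstruction number three. If it has no edge, note that a graph with three edgeless cards is edgeless.
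\end{proof}

\section{Connections with Smoothed Analysis}\label{sec:smooth}

In this section we prove Theorem~\ref{thm:smooth}. Throughout, $\ell=\lceil n^{1-\epsilon}\rceil$.

The perturbation is now too sparse to create rigidity by itself, so we use the structure of $G$. If $G$ contains very many interchangeable copies of a small graph, then many of them survive the perturbation, and this alone implies reconstructibility. Otherwise, the embeddings that concern us fix almost all vertices of some set of linear size. We deduce that many vertices have neighborhoods that these embeddings must preserve, and finish by a counting argument.

\subsection{Three kinds of graphs}

For $A\subseteq V$, the {\em $A$-classes} are the classes of $V\setminus A$ according to the trace on $A$.

\begin{definition}
Let $Q$ be a connected graph on $[L]$, and let $T=(T_1,\dots,T_L)$ be a list of subsets of $V$, called {\em templates}. A {\em $Q$-tuple} of $(G,T)$ is a tuple $Y=(y_1,\dots,y_L)$ of distinct vertices such that
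\[
G(y_a,w)=T_a(w)\ \text{ for }w\notin Y,\qquad G(y_a,y_b)\equiv T_a(y_b)+Q(a,b)\pmod 2\ \text{ for }a\ne b.
\]
\end{definition}

For example, if all templates are empty, the $Q$-tuples are the labeled components isomorphic to $Q$.

\begin{lemma}\label{lem:cases}
Every sequence of graphs $G$ has a subsequence along which one of the following holds.
\begin{enumerate}
\item[(I)] There are a constant $\eta>0$ and a set $A$ of $o(n)$ vertices such that at least $\eta n$ vertices lie in $A$-classes of size at most $n^{1-\eta}$.
\item[(II)] There are disjoint sets $P_i$, each of size $n^{1-o(1)}$, whose union $V_1$ has size $n-o(n)$, and a symmetric $0/1$ matrix $\sigma$, with the following properties. Two vertices in the same $P_i$ have at most $\log^3n$ separators. The graph
\[
D=\{uw\mid u\in P_i,\ w\in P_j,\ G(u,w)\ne\sigma(i,j)\}
\]
on $V_1$ has maximum degree at most $n^{o(1)}$. Finally, $D[X_0]$ has $o(n)$ components for some $X_0\subseteq V_1$ of size $\lfloor n/4\rfloor$.
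\item[(III)] For some fixed $Q$ and some templates $T$, the pair $(G,T)$ has $n^{1-o(1)}$ disjoint $Q$-tuples.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that no subsequence satisfies (I). Letting $\eta$ tend to $0$ slowly, we see that for every $A$ of size $o(n)$, all but $o(n)$ vertices lie in $A$-classes of size $n^{1-o(1)}$. We call these classes {\em large}. There are $n^{o(1)}$ of them.

Put each vertex into a set $A_0$ independently with probability $3/\log^2n$. A pair with more than $\log^3n$ separators has none in $A_0$ with probability at most $n^{-3}$. So we can fix $A_0$ of size $o(n)$ such that two vertices in the same $A_0$-class have at most $\log^3n$ separators. Let the $P_i$ be the large $A_0$-classes.

Fix $i$ and $j$. By averaging, some $u\in P_i$ separates at most $|P_j|^2\log^3n/|P_i|\le n^{1+o(1)}$ pairs of $P_j$. Hence $G(u,\cdot)$ takes a single value $\sigma(i,j)$ on all but $n^{o(1)}$ vertices of $P_j$. The same then holds for every $u\in P_i$. Counting edges shows that $\sigma(i,j)=\sigma(j,i)$, and summing over $j$ gives $\Delta(D)\le n^{o(1)}$.

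Let $L_n$ be the least integer such that at least $n/3$ vertices lie in components of $D$ of order at most $L_n$. If $L_n\to\infty$ along a subsequence, then (II) holds. Indeed, we can form $X_0$ from components of order at least $L_n$ and a connected part of one more.

Otherwise $L_n$ is bounded. Let $A=V\setminus V_1$, so that $A_0\subseteq A$ and $|A|=o(n)$. There are $\Omega(n)$ components of $D$ of bounded order all of whose vertices lie in large $A$-classes. Order the vertices of each. Record the resulting labeled subgraph of $D$ and the $A$-class of each vertex. There are $n^{o(1)}$ possible records, so $n^{1-o(1)}$ components have the same one. Let $Q$ be their labeled graph. If their $a$-th vertices lie in $P_i$, let $T_a$ be given on $A$ by the common trace of these vertices, and on each $P_j$ by the constant $\sigma(i,j)$. These components are then $Q$-tuples. Passing to a subsequence on which $Q$ is fixed gives (III).
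\end{proof}

\subsection{Graphs with many interchangeable tuples}

This subsection is deterministic.

\begin{lemma}\label{lem:distances}
For large $n$, the $(n-\ell)$-deck of a graph determines, for every $j$, the number $d_j$ of pairs with exactly $j$ separators.
\end{lemma}

\begin{proof}
Let $\Gamma$ and $H$ have the same $(n-\ell)$-deck, and let $f(x)=\sum_{j\le n-2}(d_j(\Gamma)-d_j(H))x^j$. The sum $\sum_jd_j\binom jt$ counts configurations on $t+2$ vertices, so it is determined for $t\le n-\ell-2$. Thus $f=(x-1)^{n-\ell-1}g$, where $g$ is an integer polynomial of degree less than $\ell$. If $g\neq0$, then $g$ is nonzero at one of the points $x=-i/(2\ell)$ with $\ell\le i\le2\ell$. At this point $|f(x)|\ge(3/2)^{n-\ell-1}(2\ell)^{-\ell}>n^2$. But $|f|\le n^2$ on $[-1,1]$.
\end{proof}

Number the vertices of $Q$ so that $Q'=Q-L$ is connected or empty. When $L>1$ we define $Q'$-tuples using the templates $T_1,\dots,T_{L-1}$. A {\em tuple} is a $Q$-tuple or a $Q'$-tuple. A set $B$ of at most $L$ vertices is {\em closed} if the row of each of its vertices agrees with some template outside $B$. In particular, tuples are closed. When vertices are deleted from a graph, we delete them from the templates as well.

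\begin{lemma}\label{lem:tuples}
Suppose that $(G,T)$ has more than $2L$ disjoint $Q$-tuples.
\begin{enumerate}
\item[(a)] There is a symmetric matrix $\kappa$ such that $T_a(y_b)=\kappa(a,b)$ for every $a\in[L]$ and every entry $y_b$ of every tuple.
\item[(b)] A tuple that meets a closed set is contained in it.
\item[(c)] Let $Y_1,Y_2,\dots$ be $Q$-tuples, let $X\subseteq\bigcup Y_i$, and suppose that more than $2L$ disjoint $Q$-tuples avoid $X$. Then every tuple of $G-X$ that avoids all the $Y_i$ is a tuple of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y'$ is a $Q$-tuple disjoint from the tuple $Y$, then $T_a(y_b)=G(y'_a,y_b)=T_b(y'_a)$. Any two tuples are disjoint from a common $Q$-tuple, and the claim follows.

(b) Suppose that $Y$ meets the closed set $B$ and is not contained in it. By connectivity there is an edge $ab\in Q$ with $y_a\in B$ and $y_b\notin B$. Let $T_c$ be the template that agrees with the row of $y_a$ outside $B$, and let $Y'$ be a $Q$-tuple disjoint from $Y\cup B$. By (a),
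\[
G(y_a,y_b)=T_c(y_b)=T_c(y'_b)=G(y_a,y'_b)=T_a(y'_b)=T_a(y_b).
\]
This contradicts $Q(a,b)=1$.

(c) The graphs $G$ and $G-X$ have a $Q$-tuple in common, so they have the same matrix $\kappa$. Let $Y$ be the given tuple, and let $x\in X$ be the $c$-th entry of some $Y_i$. Then $G(y_a,x)=T_c(y_a)=\kappa(c,a)=T_a(x)$.
\end{proof}

\begin{lemma}\label{lem:clones}
Fix $Q$. If $\Gamma$ has $\mu=n^{1-o(1)}$ disjoint $Q$-tuples with respect to some templates, then $\Gamma$ is $\ell$-reconstructible for large $n$.
\end{lemma}

\begin{proof}
Let $H$ have the same $(n-\ell)$-deck as $\Gamma$. For a graph with a list of templates, let $\nu$ and $\nu'$ be the largest numbers of disjoint $Q$-tuples and of disjoint $Q'$-tuples. If $L=1$ we put $\nu'=0$.

{\em Step 1: an extremal choice.} Suppose that $\nu(\Gamma,T)\ge\mu/2$. For each $a$ there is then a set of at least $\mu/2$ vertices $y$ for which the sets $N(y)\sd T_a$ are disjoint. The vertex sets that belong to two different templates share at most two vertices. Indeed, a point where the templates differ lies, for each common vertex, in one of its two difference sets. Now $j$ such vertex sets cover at least $j\mu/2-j^2$ vertices, which exceeds $n$ for $j=\lceil4n/\mu\rceil$. So there are only $n^{o(1)}$ lists $T$ with $\nu(\Gamma,T)\ge\mu/2$. The same holds for $H$.

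Consider all values of $\nu$, over both graphs and all lists of templates. Only $n^{o(1)}$ of these values are at least $\mu/2$, and one of them is at least $\mu$. Hence there are a value $\nu_0\ge\mu/2$ and a number $g=n^{1-o(1)}$ such that no value lies in $[\nu_0-g,\nu_0)$. Among the graphs and lists with $\nu=\nu_0$, choose one that maximizes $\nu'$. The two graphs play symmetric roles from now on, so we may call this choice $(\Gamma,T)$.

Let $S_i=(s_{i1},\dots,s_{iL})$, $i\le\nu_0$, be disjoint $Q$-tuples of $(\Gamma,T)$, and let $X=\{s_{1L},\dots,s_{\ell L}\}$. Label $H$ so that $H-X=\Gamma-X$. We denote this common graph by $\Gamma_0$.

{\em Step 2: most tuples survive in $H$.} Fix $a$. Every pair $s_{ia},s_{ja}$ has exactly $\rho=2\deg_Q(a)$ separators in $\Gamma$. Let $u,w$ be vertices outside $S_1\cup\dots\cup S_\ell$ with $\rho_H(u,w)<\rho_\Gamma(u,w)$. A vertex of $X$ separates them in $\Gamma$, so $T_L(u)\ne T_L(w)$. Then all but at most two of the vertices $s_{jL}$ with $j>\ell$ separate them in $H$, and so $\rho_H(u,w)>\rho$. It follows that at most $L\ell n$ pairs satisfy $\rho_H\le\rho<\rho_\Gamma$. By Lemma~\ref{lem:distances}, at most $L\ell n$ pairs satisfy $\rho_\Gamma\le\rho<\rho_H$.

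In particular, at most $L\ell n$ pairs $s_{ia},s_{ja}$ with $i,j>\ell$ have different traces on $X$ in $H$. So all but $O(\ell n/\mu)$ of these vertices have one and the same trace. Let $T_a'$ be given by this trace on $X$ and by $T_a$ elsewhere. All but $O(\ell n/\mu)=o(g)$ of the $S_i$ are $Q$-tuples of $(H,T')$. The choice of $\nu_0$ now gives $\nu(H,T')\ge\nu_0$.

{\em Step 3: the isomorphism.} For $i\le\ell$, the set $S_i\setminus X$ is closed in $\Gamma_0$ and has $L-1$ vertices. By Lemma~\ref{lem:tuples}(b), a $Q$-tuple of $H$ that avoids $X$ also avoids $S_1,\dots,S_\ell$. By part (c) it is a $Q$-tuple of $\Gamma$. So there are at most $\nu_0-\ell$ disjoint tuples of this kind. Consequently $\nu(H,T')=\nu_0$, and $H$ has disjoint $Q$-tuples $Y_1,\dots,Y_\ell$, each containing exactly one vertex of $X$. By the extremal choice, $\nu'(H,T')\le\nu'(\Gamma,T)$.

Suppose that $L>1$. By part (b), the $Q'$-tuples of $\Gamma$ avoid all the $S_i$. Together with the tuples $S_i\setminus X$, $i\le\ell$, they provide $\nu'(\Gamma,T)+\ell$ disjoint $Q'$-tuples of $\Gamma_0$. By part (c), those that avoid all the $Y_i$ are $Q'$-tuples of $H$. So at least $\ell$ of them meet some $Y_i$. By part (b), each of these has the vertex set $Y_i\setminus X$ for some $i$. Hence every $Y_i\setminus X$ is the vertex set of a $Q'$-tuple of $\Gamma_0$.

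Two $Q'$-tuples of $\Gamma_0$ have equal or disjoint vertex sets. By part (a), exchanging two disjoint ones entry by entry is an automorphism of $\Gamma_0$ that preserves the templates. A product of such exchanges yields an isomorphism
\[
\Gamma-(S_1\cup\dots\cup S_\ell)\longrightarrow H-(Y_1\cup\dots\cup Y_\ell)
\]
that preserves the templates. If $L=1$, the identity is such an isomorphism. In both cases, mapping each $S_i$ to $Y_i$ entry by entry extends it to an isomorphism from $\Gamma$ to $H$.
\end{proof}

\subsection{A set that is almost fixed}

From now on
\[
\Gamma=G\sd R_1\sd R_2\sd R_3,\qquad R=R_1\cup R_2\cup R_3,
\]
where the $R_i$ are independent copies of $G(n,\frac\epsilon{3n})$. In this subsection and the next we assume that $G$ satisfies (I) or (II). In case (I) we put $D=\emptyset$.

Call $(R_1,R_2,R_3)$ {\em tame} if $\Delta(R)\le\log n$, if $\sum_v\deg_R(v)^2\le n$, and if at most $\sqrt n$ pairs lie in two of the graphs $D,R_1,R_2,R_3$. Since $\epsilon\le\frac12$, standard first and second moment estimates show that this holds whp. By Cauchy--Schwarz, in a tame triple any $s$ vertices meet at most $\sqrt{sn}$ edges of $R$.

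\begin{lemma}\label{lem:few}
There is a constant $\eta>0$ such that whp one can choose sets $X\subseteq Z$, depending only on $G$ and $R_1$, with $|X|\ge\eta n$ and $|Z|\le n/2$, that have the following property.

Fix $R_3$, a graph $R^-$, an integer $m\le n$ and a set $Y\subseteq X$ with $|Y|\le m$. Let $M$ range over the sets of $m$ pairs outside $R^-$ for which $R_2=R^-\cup M$ gives a tame triple, and let $\phi$ range over the embeddings of $\Gamma[Z]$ into $\Gamma$. Then $\phi|_Y$ takes at most $n^{(1-\eta)m+o(n)}$ values in total.
\end{lemma}

\begin{proof}
{\em Case (I).} We may assume $\eta\le\frac14$. Let $X$ consist of $\lceil\eta n\rceil$ vertices from $A$-classes of size at most $n^{1-\eta}$, and let $Z=X\cup A$. Let $X'$ be the set of those $x\in X$ for which $x$ has no $R$-neighbor in $A$ and $\phi(x)$ has no $R$-neighbor in $\phi(A)$. By tameness, $|X\setminus X'|=o(n)$. So there are $n^{o(n)}$ choices for the sets $X'$ and $\phi(X')$ and for the restriction of $\phi$ to $Z\setminus X'$.

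For $x\in X'$ and $a\in A$ we have $G(\phi(x),\phi(a))=G(x,a)$. So these choices determine the trace of $\phi(x)$ on $\phi(A)$ in $G$. The vertices of $\phi(X')$ with this trace are images of vertices in the $A$-class of $x$. This leaves at most $n^{1-\eta}$ possibilities for each vertex of $Y\cap X'$.

{\em Case (II).} Take a maximal spanning forest of $D[X_0]$. A tree in it with more than $\Delta(D)\sqrt n+1$ vertices has an edge with at least $\sqrt n$ vertices on each side. Deleting such edges repeatedly gives a forest with $o(n)$ trees, each of order $o(n)$. Each vertex of $V_1\setminus X_0$ has $R_1$-neighbors in four different trees with probability bounded away from $0$, independently of the others. So for a small constant $\eta\le\frac15$ we can whp choose a set $X$ of $\lceil\eta n\rceil$ such vertices. Let $\Phi$ be the forest together with four such $R_1$-edges at each $x\in X$. Let $A$ contain $\Delta(D)+\lceil2\log n\rceil+3$ vertices from each $P_i$, and let $Z=A\cup X_0\cup X$.

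Call an edge $e$ of $\Phi$ {\em intact} if it lies in only one of $D,R_1,R_2,R_3$ and $\phi(e)\notin M$. At most $m+\sqrt n$ edges are not intact. There are $n^{o(n)}$ choices for the set of intact edges, the set $\phi(Z)$ and the map $\phi|_A$. Fix them. Note that the graph $\Gamma^-=\Gamma\sd M$ does not depend on $M$.

Let $uw$ be an intact edge, with $u\in P_i$ and $w\in P_j$. We claim that, given $\phi(u)$, there are $n^{o(1)}$ possibilities for $\phi(w)$. Choose $s\in(A\cap P_i)\setminus\{u,w\}$ with $sw\notin D\cup R$ and $\phi(sw)\notin M$. Then
\[
\Gamma^-(\phi(s),\phi(w))=\Gamma(s,w)=\sigma(i,j)\ne\Gamma(u,w)=\Gamma^-(\phi(u),\phi(w)).
\]
So $\phi(w)$ is a vertex of $\phi(Z)$ that separates $\phi(u)$ and $\phi(s)$ in $\Gamma^-$. The number of such vertices is at most $\rho_\Gamma(u,s)+2\log n\le\log^3n+4\log n$. There are $n^{o(1)}$ choices for $s$, which proves the claim.

Now consider the components of the graph of intact edges on $X_0\cup X$. Only $o(n)$ of them contain a whole tree of the forest. Any other component that contains some $x\in X$ is left by at least four edges of $\Phi$, one for each of the four trees joined to $x$. These edges are not intact, so there are at most $(m+\sqrt n)/2$ such components. We specify $\phi$ at one vertex of each component that meets $X$, and then apply the claim along intact edges. This shows that even $\phi|_X$ takes at most $n^{m/2+o(n)}$ values.
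\end{proof}

Fix an integer $k>1/\eta$. For a small constant $\beta\le\frac15$, whp at least $\beta n$ vertices outside $Z$ have more than $k$ neighbors in $X$ in the graph $R_2$. Let $X_1$ consist of the first $\lceil\beta n\rceil$ of them. This set depends only on $G$, $R_1$ and $R_2$.

\begin{lemma}\label{lem:fixed}
For every fixed $\delta\in(0,1)$, whp every embedding of $\Gamma[Z\cup X_1]$ into $\Gamma$ moves fewer than $\delta n$ vertices of $X_1$.
\end{lemma}

\begin{proof}
Condition on $R_1$ and $R_3$. Suppose that the triple is tame and that $\phi$ moves at least $\delta n$ vertices of $X_1$. If $y$ is moved and $\phi$ maps an edge $yx$ to an edge at $y$, then $\phi(x)=y$. So each moved $y\in X_1$ is the center of a star of $k$ edges of $R_2$, with leaves in $X$, none of which is mapped into the same star.

Join two stars if $\phi$ maps an edge of one to an edge of the other. This graph has maximum degree at most $2k$. Hence some $t=\lfloor\delta n/(2k+1)\rfloor$ stars form a set $M$ of $m=kt$ edges with $\phi(M)\cap M=\emptyset$.

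Given $R_2\setminus M$, there are at most $4^n$ choices for the set of centers and the set $Y$ of leaves. There are at most $n^t$ choices for $\phi$ on the centers, and by Lemma~\ref{lem:few} at most $n^{(1-\eta)m+o(n)}$ choices for $\phi|_Y$. By Lemma~\ref{lem:decode}(b) there are then at most $4^m$ choices for $M$. By Lemma~\ref{lem:hide}, the probability of the event is at most
\[
n^{t+(1-\eta)m+o(n)}\cdot n^{-m}=n^{-(\eta k-1)t+o(n)}=o(1).\qedhere
\]
\end{proof}

\subsection{Predicting neighborhoods}

Let $\mathcal Y$ be a collection of $0/1$ vectors, with repetitions allowed. A set $P$ of coordinates {\em predicts} the coordinate $v$ {\em on} $\mathcal Y$ if any two vectors of $\mathcal Y$ that agree on $P$ also agree at $v$.

\begin{lemma}\label{lem:predict}
Let the coordinates of $\mathcal Y$ be the disjoint union of $C$ and $W$. Split $W$ into $F$ and $W'$ by independent fair coins. Call $v\in F$ {\em $h$-bad} if one must delete more than $h$ vectors from $\mathcal Y$ before $C\cup W'$ predicts $v$. If $t\ge8|\mathcal Y|/\sqrt{h+1}$, then the probability that at least $t$ elements of $F$ are $h$-bad is at most $e^{-t/8}$.
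\end{lemma}

\begin{proof}
Toss the coins one at a time. At each moment, partition $\mathcal Y$ according to the coordinates in $C$ and those already put into $W'$. Let $\Psi$ be the sum of the square roots of the class sizes. Then $\Psi\le|\mathcal Y|$, and $\Psi$ never decreases.

Suppose that the next coordinate $v$ splits the $j$-th class into parts of sizes $a_j\le b_j$. Call $v$ {\em informative} if $\sum_ja_j>h$. This is decided before its coin is tossed, and every $h$-bad coordinate is informative. If an informative coordinate is put into $W'$, then $\Psi$ grows by
\[
\sum_j\left(\sqrt{a_j}+\sqrt{b_j}-\sqrt{a_j+b_j}\right)\ge\frac12\sum_j\sqrt{a_j}\ge\frac12\sqrt{h+1}.
\]
So at most $t/4$ informative coordinates are put into $W'$. By Hoeffding's inequality, the probability that $\lceil t\rceil$ fair coins give at most $t/4$ successes is at most $e^{-t/8}$.
\end{proof}

We now use $R_3$. A vertex outside $X_1$ is {\em marked} if it has at least two $R_3$-neighbors in $X_1$. Given $R_1$ and $R_2$, these events are independent and have probability at least $3c$, for some constant $c>0$. Marked vertices usually have traces of their own.

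\begin{lemma}\label{lem:traces}
Fix $0<\delta\le\beta/2$. Whp the following holds for every $I\subseteq X_1$ with $|X_1\setminus I|\le\delta n$. At most $\delta n$ vertices outside $X_1$ have two or more $R_3$-neighbors in $I$ and share their trace on $I$ in $\Gamma$ with another vertex outside $X_1$.
\end{lemma}

\begin{proof}
Fix $R_1$, $R_2$ and $I$. Condition on the set of vertices outside $X_1$ with two or more $R_3$-neighbors in $I$, and on the traces of the other vertices outside $X_1$. The remaining traces are independent, and each takes any given value with probability $O(n^{-2})$. Expose them one at a time. Each repeats an earlier trace with probability $O(1/n)$. Failure requires at least $\delta n/2$ repetitions, which has probability at most $2^nO(1/n)^{\delta n/2}$. There are at most $2^n$ choices of $I$.
\end{proof}

Using auxiliary randomness, put each marked vertex outside $Z$ into a set $F$, into a set $W'$, or into neither, with probability $\frac13$ each. Let $W=F\cup W'$. Note that $F$ is disjoint from $Z\cup X_1$, and that whp $|F|\ge cn/5$. For $B\subseteq V$ write
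\[
P_B=(X_1\cup W')\setminus B.
\]

\begin{lemma}\label{lem:good}
There is a constant $\gamma>0$ such that for every $\alpha>0$ there is a $\delta_1>0$ for which the following holds whp. For every set $B$ with $|B|\le\delta_1n$ there is a set $B'$ with $|B'|\le\alpha n$ such that $P_B$ predicts at least $\gamma n$ vertices of $F\setminus B$ on the rows, in $\Gamma$, of the unmarked vertices of $V\setminus(X_1\cup B')$.
\end{lemma}

\begin{proof}
We sample the $R_3$-neighborhood in $X_1$ of a vertex $y\notin X_1$ as follows. Draw a set $\tau_y$ from its distribution conditioned on having size at most $1$. Independently decide whether $y$ is marked. If it is not, use $\tau_y$. If it is, use a fresh sample conditioned on having size at least $2$.

Condition on $R_1$ and $R_2$, on the edges of $R_3$ inside $X_1$ and inside $V\setminus X_1$, on all the $\tau_y$, and on $W$. The split of $W$ is still uniform. Independently of it and of one another, the vertices outside $X_1\cup W$ are marked with probability at least $c$ each. For each such vertex $y$, take the trace on $X_1\cup W$ that it would have if it were unmarked. These vectors form a collection $\mathcal Y$ that is fixed by the conditioning.

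Choose an integer $h$ with $8/\sqrt{h+1}\le c/20$, and let $\gamma=c^{h+1}/20$. Fix $B$ with $|B|\le cn/20$. Apply Lemma~\ref{lem:predict} to the coordinates outside $B$, with $C=X_1\setminus B$ and $t=cn/20$. Suppose that $|F|\ge cn/5$. Then, except with probability $e^{-cn/160}$, at least $cn/10$ vertices $v\in F\setminus B$ are predicted by $P_B$ once the vectors of a set $E_v$ of at most $h$ vertices are deleted.

Let $B'$ consist of the vertices that lie in more than $h/\alpha$ of the sets $E_v$. Then $|B'|\le\alpha n$. Now expose the remaining marks. A vertex $v$ is as required if all of $E_v\setminus B'$ is marked. The expected number of such $v$ is at least $c^h\cdot cn/10=2\gamma n$, and one mark changes this number by at most $h/\alpha$. By the bounded differences inequality, the number is less than $\gamma n$ with probability at most $\exp(-2\gamma^2\alpha^2n/h^2)$.

Both failure probabilities are exponentially small. So we may take a union bound over all $B$ with $|B|\le\delta_1n$, if $\delta_1$ is small enough.
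\end{proof}

\subsection{Counting embeddings}

The last step is a vertex analogue of the inclusion--exclusion argument of Lov\'asz \cite{Lov72} for edge reconstruction.

\smoothTheorem*

\begin{proof}
The graph $R_1\sd R_2\sd R_3$ is $G(n,p_0)$ with $p_0\le\epsilon/n$, so it is enough to consider $\Gamma$. It is also enough to treat each of the three cases of Lemma~\ref{lem:cases}.

In case (III), each tuple meets no edge of $R$ with probability bounded away from $0$. For disjoint tuples these events have covariance $O(1/n)$. So whp $n^{1-o(1)}$ disjoint tuples remain $Q$-tuples of $\Gamma$, and Lemma~\ref{lem:clones} applies.

Assume (I) or (II). Whenever $\Gamma$ is not $\ell$-reconstructible, choose a graph $H\not\cong\Gamma$ with the same $(n-\ell)$-deck. For each set of $\ell$ vertices of $H$, fix a labeling of $H$ by $V$ under which $H$ agrees with $\Gamma$ after these vertices are deleted. Let $\mathcal H$ consist of $\Gamma$ and these $\binom n\ell=e^{o(n)}$ labeled graphs. Thus each $\Gamma^*\in\mathcal H$ comes with a set $S$ of at most $\ell$ vertices such that $\Gamma^*-S=\Gamma-S$. For $\Gamma$ itself we take $S=\emptyset$. All these choices depend only on $\Gamma$.

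{\em Constants.} Take $\gamma$ from Lemma~\ref{lem:good}. If $\alpha\le\gamma/4$ is small enough, then whp the following holds.
\begin{itemize}
\item[$(*)$] For every $\Gamma^*\in\mathcal H$, every $B$ with $|B|\le\alpha n$, and every collection of at most $8\alpha n$ rows of $\Gamma$ and $\Gamma^*$, the set $P_B$ predicts all but at most $\gamma n/4$ vertices of $F\setminus B$ on this collection.
\end{itemize}
To see this, condition on $R_1,R_2,R_3$ and $W$, and apply Lemma~\ref{lem:predict} with $h=0$ and $t=\gamma n/4$. Each choice fails with probability at most $e^{-\gamma n/32}$, and there are $e^{O(\alpha\log(1/\alpha))n}$ choices.

Fix such an $\alpha$ and take $\delta_1$ from Lemma~\ref{lem:good}. Choose $0<\delta\le\beta/2$ with $3\delta+\sqrt\delta<\min(\alpha,\delta_1)$. We assume from now on that the triple is tame, that $|F|\ge cn/5$, and that $(*)$ and the conclusions of Lemmas~\ref{lem:fixed}, \ref{lem:traces} and~\ref{lem:good} hold. We show that $H$ cannot exist.

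Let $\phi$ be an embedding of $\Gamma-F$ into $\Gamma$ or into $H$. For $J\subseteq F$, let $e_\phi(J)$ be the number of its extensions to an embedding of $\Gamma-J$ into the same graph.

\medskip
\noindent{\bf Claim.} {\em There are at least $\gamma n/2$ vertices $v\in F$ such that $e_\phi(J)=e_\phi(J\cup\{v\})$ for all $J\subseteq F$.}
\medskip

If the target is $H$, choose $\ell$ vertices outside the image of $\phi$, and use the corresponding labeling. In both cases the target is then some $\Gamma^*\in\mathcal H$ whose set $S$ avoids the image of $\phi$. Hence $\phi$ is also an embedding into $\Gamma$. Let $I$ be the set of its fixed points in $X_1$. By Lemma~\ref{lem:fixed}, $|X_1\setminus I|\le\delta n$. Note that $I\cap S=\emptyset$.

Call a vertex $y\notin X_1\cup S$ {\em unique} if no other vertex outside $I$ has, in $\Gamma$ or in $\Gamma^*$, the trace that $y$ has on $I$. Call a vertex {\em loose} if it is neither unique nor in $I$. Let $B$ consist of $X_1\setminus I$, of $S$, and of the marked vertices that are not unique.

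At most $\sqrt\delta\,n$ marked vertices have an $R_3$-neighbor in $X_1\setminus I$. By Lemma~\ref{lem:traces}, at most $\delta n$ others share their trace in $\Gamma$ with a vertex outside $X_1$. The remaining ones have distinct traces. So at most $\delta n+\ell$ of them have the trace of a vertex of $X_1\setminus I$ in $\Gamma$ or of a vertex of $S$ in $\Gamma^*$. Altogether
\[
|B|\le(3\delta+\sqrt\delta)n+2\ell\le\min(\alpha,\delta_1)\,n.
\]

Take $B'$ from Lemma~\ref{lem:good}. Call the rows of the vertices of $B\cup B'$, both in $\Gamma$ and in $\Gamma^*$, {\em special}. Call the rows of the unmarked vertices of $V\setminus(X_1\cup B\cup B')$ {\em ordinary}. Outside $S$, an ordinary row is the same in both graphs. Every row of a loose vertex is special or ordinary.

For each special row choose an ordinary row that agrees with it on $P_B$, if there is one. The special rows and the chosen rows number at most $8\alpha n$. By $(*)$ and Lemma~\ref{lem:good}, at least $\gamma n/2$ vertices $v\in F\setminus B$ are predicted by $P_B$ both on this collection and on the ordinary rows. Such a $v$ is then predicted by $P_B$ on all the special and ordinary rows together. We show that it satisfies the claim.

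Let $\psi$ be any extension of $\phi$. It fixes $I$ pointwise, so the trace of $\psi(y)$ on $I$ in $\Gamma^*$ equals the trace of $y$ on $I$ in $\Gamma$. Hence $\psi(y)=y$ whenever $y$ or $\psi(y)$ is unique. In particular, $\psi$ fixes $P_B$ pointwise and maps loose vertices to loose vertices. The vertex $v$ is marked and not in $B$, so it is unique. Thus an extension that is defined at $v$ fixes $v$.

It remains to show that if $\psi$ is not defined at $v$, then $v\mapsto v$ extends it to an embedding. Since $v$ is unique, it is not in the image of $\psi$. We must check that $\Gamma^*(\psi(y),v)=\Gamma(y,v)$ for every $y$ in the domain of $\psi$. If $y$ is not loose, this holds because $\psi(y)=y$ and $y,v\notin S$. If $y$ is loose, then its row in $\Gamma$ and the row of $\psi(y)$ in $\Gamma^*$ agree on $P_B$, and therefore they agree at $v$. This proves the claim.

\medskip

For $\Gamma'\in\{\Gamma,H\}$ consider the polynomial
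\[
f_{\Gamma'}(x)=\sum_{J\subseteq F}\emb(\Gamma-J,\Gamma')\,x^{|J|}=\sum_\phi\sum_{J\subseteq F}e_\phi(J)\,x^{|J|},
\]
where $\phi$ ranges over the embeddings of $\Gamma-F$ into $\Gamma'$. By the claim, every inner sum is divisible by $(1+x)^{\lceil\gamma n/2\rceil}$. Hence so is $f_\Gamma-f_H$. By Kelly's lemma this difference has degree less than $\ell=o(n)$, so it is zero. But its constant term is $\emb(\Gamma,\Gamma)-\emb(\Gamma,H)=|\aut(\Gamma)|>0$, a contradiction.
\end{proof}

\section{Discussion and Open Problems}

Let $r(n)$ be the largest number of edge changes needed to make an $n$-vertex graph reconstructible. The reconstruction conjecture, which remains open, says that $r(n)=0$ for $n\ge3$. We have shown that $r(n)=O(\log^2n)$. Is $r(n)$ bounded? The proof of Theorem~\ref{thm:main} applies equally to tournaments, with out-neighborhoods in place of neighborhoods. The conjecture is false for tournaments \cite{Sto77}, so arguments of this generality cannot reach $0$.

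One of the two logarithms comes from Lemmas~\ref{lem:entropy} and~\ref{lem:halving}. We do not know whether it is needed. Does every graph have a vertex $v$ and a bounded number of other vertices whose pointwise stabilizer in $\aut(G-v)$ preserves $N(v)$?

It would be interesting to reduce the number of random flips in Theorem~\ref{thm:smooth} to $n^{1-c}$ for some $c>0$. We also expect that three cards suffice for $G\sd G(n,\epsilon/n)$, for every $G$ and every $\epsilon>0$. Our proofs give this only when $G$ is edgeless or complete, or when $\epsilon$ is a large constant.

\end{document}
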